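\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\A}{\mathcal A}
\newcommand{\Sg}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Aviles--Giga minimizers in domains with a curved ridge]{Minimizers of Aviles--Giga functionals in convex domains with a curved ridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimizers of $\int_\Omega \e|\nabla^2u|^2+\e^{-1}(1-|\nabla u|^2)^2$ are expected to converge to $\dist(\cdot,\partial\Omega)$ as $\e\to0$ whenever $\Omega\subset\R^2$ is convex. This is known for discs, ellipses and stadia. We prove it for strictly convex $C^2$ domains whose ridge is a single arc satisfying an explicit angle condition. The class contains a $C^4$-neighbourhood of every non-circular ellipse, as well as domains whose ridge turns by more than a right angle. The conjecture for arbitrary convex domains remains open.
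\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $\Omega\subset\R^2$ be a bounded convex open set of class $C^2$. For $\e>0$ we minimize the Aviles--Giga energy \cite{AG87}
\[
F_\e(u,\Omega):=\int_\Omega\Big(\e|\nabla^2u|^2+\frac1\e\big(1-|\nabla u|^2\big)^2\Big)dx
\]
over the set $\Lambda(\Omega)$ of functions $u\in W^{2,2}(\Omega)$ with $u=0$ and $\partial u/\partial n=-1$ on $\partial\Omega$. Let $d$ be the signed distance from $\partial\Omega$, positive inside. A conjecture going back to \cite{OG94,AG96} predicts that the minimizers converge to $d$. The expected limit of the minimal energy is
\[
F_0(d):=\frac13\int_{J_{\nabla d}}|\nabla d^+-\nabla d^-|^3\,d\Ha .
\]
The jump set of $\nabla d$ is the \emph{ridge} of $\Omega$, that is, the set of points with more than one nearest point on $\partial\Omega$.

The conjecture was proved for discs in \cite{JOP02}. For ellipses, Jin and Kohn \cite{JK00} identified the limit energy and Marconi \cite{Mar21} proved convergence of the minimizers; his argument also covers stadia. In these domains the ridge is a point or a segment. To our knowledge the conjecture has not been verified for any convex domain with a curved ridge, nor for any open set of domains. We do both here. Throughout, $\R^2$ is identified with $\mathbb C$ and $p^\perp=ip$.

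\begin{definition}\label{D_simple}
A strictly convex $C^2$ domain has a \emph{simple ridge} if its ridge is a continuous curve $y(\beta)$, $0<\beta<\pi$, such that $y(\beta)$ has exactly two nearest boundary points, with inner normals
\[
z_\pm(\beta)=e^{i(\phi(\beta)\pm\beta)},
\]
where $\phi$ is Lipschitz on $[0,\pi]$ and $|\phi'|<1$ a.e.
\end{definition}

Thus $e^{i\phi}$ is the direction of the ridge and $2\beta$ is the angle between the two normals. At the ends of the ridge the normals merge into $z_0:=e^{i\phi(0)}$ and $z_\pi:=-e^{i\phi(\pi)}$. Consider the cross-ratio
\[
q(\beta):=\frac{|z_+-z_0|\,|z_--z_\pi|}{|z_--z_0|\,|z_+-z_\pi|}.
\]
Our angle condition is
\begin{equation}\label{H}
|z_0-z_\pi|\;\frac{2\sqrt{3q(\beta)}-|q(\beta)-1|}{q(\beta)+1}>2\qquad\text{for all }\beta\in(0,\pi).
\end{equation}
If $z_\pi=-z_0$ it reads $1/3<q<3$. For a straight ridge $z_\pi=-z_0$ and $q\equiv1$.

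\begin{theorem}\label{T_main}
Let $\Omega$ have a simple ridge satisfying \eqref{H}. Then
\[
\lim_{\e\to0}\ \min_{\Lambda(\Omega)}F_\e(\cdot,\Omega)=F_0(d).
\]
If $u_\e\in\Lambda(\Omega)$ and $F_\e(u_\e,\Omega)\to F_0(d)$, in particular if the $u_\e$ are minimizers, then $u_\e\to d$ in $W^{1,4}(\Omega)$.
\end{theorem}

\begin{corollary}\label{C_examples}
The conclusions of Theorem \ref{T_main} hold in each of the following cases:
\begin{enumerate}
\item $\Omega$ has a simple ridge with $|\phi'|\le1/5$ a.e.;
\item $\partial\Omega$ is sufficiently close in $C^4$ to a given non-circular ellipse.
\end{enumerate}
\end{corollary}

For a smooth ridge, the bound in (1) says that the two level curves of $d$ meeting at a ridge point have curvatures within a factor $3/2$ of each other. Condition \eqref{H} also admits ridges whose direction turns by $109^\circ$. See Remark \ref{R_examples} for both facts.

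\subsection{Previous results}
We write entropies as functions of $p=\nabla u=e^{i\theta}$, rather than of $\nabla^\perp u$. As in \cite{DMKO01}, they are parametrized by smooth functions $g$ on $\Sp$:
\[
\Phi_g(p):=g(\theta)\,p^\perp-g'(\theta)\,p .
\]
The function $g=1$ gives $p^\perp$, and $g=p\cdot v$ gives the constant $v^\perp$. For $\alpha\in\R$ set $X=e^{i\alpha}$, $P=p\cdot X$, $Q=p\cdot X^\perp$. The Jin--Kohn entropies \cite{JK00} are
\[
\Sigma_\alpha(p):=\tfrac12P\big(1-Q^2-\tfrac13P^2\big)X-\tfrac12Q\big(1-P^2-\tfrac13Q^2\big)X^\perp,\qquad p\in\R^2 .
\]
On $\Sp$ we have $\Sigma_\alpha=\frac13(P^3X-Q^3X^\perp)=\Phi_g$ with $g=-\frac16\sin2(\theta-\alpha)$. Direct computation gives, for $p,n\in\R^2$,
\begin{align}
n\cdot D\Sigma_\alpha(p)\,n&=\tfrac12(1-|p|^2)\big((n\cdot X)^2-(n\cdot X^\perp)^2\big),\label{E_DSigma}\\
\partial_\alpha\Sigma_\alpha(p)&=\big(Q-\tfrac23Q^3\big)X+\big(P-\tfrac23P^3\big)X^\perp .\label{E_dalpha}
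\end{align}

A Lipschitz function $u$ is a \emph{finite-entropy solution} if $|\nabla u|=1$ a.e.\ and $\mu_g:=\dv\Phi_g(\nabla u)$ is a locally finite measure for every $g$. The measures $\sigma_\alpha:=\dv\Sigma_\alpha(\nabla u)$ satisfy $\sigma_\alpha=\cos2\alpha\,\sigma_0+\sin2\alpha\,\sigma_{\pi/4}$. Hence, with $\nu:=\bigvee_\alpha|\sigma_\alpha|$, there is a Borel function $\psi$ such that
\[
\sigma_\alpha=\cos2(\alpha-\psi)\,\nu\qquad\text{for all }\alpha .
\]
We rely on two theorems about these solutions. They are also stated in \cite[Section 1]{Mar21}.

\begin{theorem}[\cite{ADLM99,DMKO01}]\label{T_compact}
Let $B$ be a disc, $\e_k\to0$ and $\sup_kF_{\e_k}(u_k,B)<\infty$. Then $(\nabla u_k)$ is precompact in $L^1(B)$. If $\nabla u_k\to\nabla u$ in $L^1(B)$, then $u$ is a finite-entropy solution in $B$ and $4\nu(B)\le\liminf_kF_{\e_k}(u_k,B)$.
\end{theorem}

\begin{theorem}[\cite{DLO03}]\label{T_structure}
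For every finite-entropy solution there is an $\Ha$-rectifiable set $J$ with the following properties. The field $\nabla u$ has vanishing mean oscillation at $\Ha$-a.e.\ point outside $J$. At $\Ha$-a.e.\ point of $J$ it has strong $L^1$ traces $p^\pm\in\Sp$ on the two sides. If $n$ is the normal pointing to the side $+$, then
\[
\mu_g\llcorner J=\big(\Phi_g(p^+)-\Phi_g(p^-)\big)\cdot n\;\Ha\llcorner J .
\]
\end{theorem}

We may assume that $p^+\ne p^-$ on $J$. Since $p^+-p^-$ is parallel to $n$, formula \eqref{E_DSigma} gives $\nu\llcorner J=\frac1{12}|p^+-p^-|^3\Ha\llcorner J$. It is not known whether $\nu$ is concentrated on $J$ (see \cite{LLP26}), and we shall not need this.

\subsection{The asymptotic problem}
Following \cite{Mar21}, we account for boundary layers by extending competitors outside $\Omega$. Let $\Lambda^0(\Omega)$ be the set of finite-entropy solutions on $\R^2$ that equal $d$ outside $\Omega$, and let
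\[
\tilde F_0(u):=4\nu(\R^2).
\]
As $\nabla d\in BV_{\rm loc}$, the chain rule gives $d\in\Lambda^0(\Omega)$ and $\tilde F_0(d)=F_0(d)$; see \cite{ADLM99}.

\begin{theorem}\label{T_unique}
If $\Omega$ has a simple ridge satisfying \eqref{H}, then $d$ is the unique minimizer of $\tilde F_0$ in $\Lambda^0(\Omega)$.
\end{theorem}

\begin{proposition}\label{P_upper}
If $\Omega$ has a simple ridge, then $\limsup_{\e\to0}\min_{\Lambda(\Omega)}F_\e(\cdot,\Omega)\le F_0(d)$.
\end{proposition}

Upper bounds of this kind are known in greater generality \cite{CDL07,Pol07}. Section \ref{S_last} contains a short proof with our boundary conditions.

These two statements imply Theorem \ref{T_main}. Take $u_\e\in\Lambda(\Omega)$ with $\limsup F_\e(u_\e,\Omega)\le F_0(d)$ and extend $u_\e$ by $d$ to a disc containing $\overline\Omega$. This adds $O(\e)$ to the energy. By Theorem \ref{T_compact}, every sequence $\e_k\to0$ has a subsequence along which $u_{\e_k}$ converges in $W^{1,1}$ to some $u\in\Lambda^0(\Omega)$ with
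\[
\tilde F_0(u)\le\liminf_k F_{\e_k}(u_{\e_k},\Omega)\le F_0(d).
\]
By Theorem \ref{T_unique}, $u=d$ and the energies converge to $F_0(d)$. Since $|\nabla u_\e|^2\to1$ in $L^2$, the convergence holds in $W^{1,4}$.

The difficulty in Theorem \ref{T_unique} is the following. The total mass $\sigma_\alpha(\R^2)$ is fixed by the boundary data, but it equals $\nu(\R^2)$ for $u=d$ only when the ridge has the constant direction $\alpha$. On a curved ridge $\alpha$ has to vary in space, and this creates flux terms on the curves where $\alpha$ changes. We choose these curves \emph{depending on the competitor}. Each one maximizes a flux potential along a fixed family of slices, much as in the equal-area rule for scalar conservation laws. Condition \eqref{H} ensures that the curves are ordered (Lemma \ref{L_monotone}). The fluxes then vanish outside $J$, and on $J$ they are absorbed by the jump energy (Lemma \ref{L_jump}). In the equality case the curves turn out to be characteristics, which identifies $u$.

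\subsection{Related results}
\subsubsection{Other domains and energies}
Convexity cannot be dropped \cite[Theorem 7]{IM12}. For line energies with cost $|\nabla u^+-\nabla u^-|^\gamma$ and $0<\gamma<1$, the distance function can fail to be minimal even in convex domains \cite{BM15}. Quantitative versions of the result for discs are proved in \cite{Lor14,LM22}. For a related model from micromagnetics much more is known \cite{RS03,ALR03}.

\subsubsection{What remains open}
We do not prove the conjecture for all convex domains. Our argument says nothing about ridges with branch points, such as that of a rounded triangle, or about simple ridges that violate \eqref{H}. Condition \eqref{H} enters only through Lemma \ref{L_monotone}, and we have no reason to believe that it is necessary.

\section{Entropies adapted to the ridge}\label{S_entropies}

Until the end of Section \ref{S_unique}, $\Omega$ has a simple ridge satisfying \eqref{H}. After a rotation, $\phi(0)=\gamma=-\phi(\pi)$ with $|\gamma|<\pi/2$. Then $z_0=e^{i\gamma}$, $z_\pi=e^{i(\pi-\gamma)}$ and $|z_0-z_\pi|=2\cos\gamma$. For given $\beta$ we abbreviate
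\[
X=e^{i\phi(\beta)},\quad P=p\cdot X,\quad Q=p\cdot X^\perp,\quad c=\cos\beta,\quad s=\sin\beta .
\]

\subsection{The distance function}
Each $p\in\Sp$ belongs to $\{z_+(\beta),z_-(\beta)\}$ for exactly one $\beta=:\ell(p)\in[0,\pi]$, and $P-c$ has the sign of $\beta-\ell(p)$. The function $\bar\ell:=\ell(\nabla d)$ extends continuously to $\R^2$. For $0<\beta<\pi$ the level set $\bar\Gamma_\beta:=\{\bar\ell=\beta\}$ is the union of the two half-lines $y(\beta)-[0,\infty)z_\pm(\beta)$. Measures associated with $u=d$ carry a bar. By the chain rule and \eqref{E_DSigma}, $\bar\nu$ is concentrated on the ridge and
\begin{equation}\label{E_bar}
\bar\sigma_\alpha=\cos2\big(\alpha-\phi(\bar\ell)\big)\,\bar\nu .
\end{equation}

\subsection{A monotone family of entropies}
For $0<\beta<\pi$ define
\[
g_\beta:=\tfrac23(P-c)^2,\qquad\hat g_\beta:=g_\beta/s^2,\qquad k_\pm:=(P-c)(1-p\cdot z_\pm).
\]
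Since $g_\beta=\frac13\cos2(\theta-\phi)+\frac13+\frac23c^2-\frac43cP$, we have
\begin{equation}\label{E_Xi}
\Phi_{g_\beta}(p)=\Xi_\beta(p):=\partial_\alpha\Sigma_\alpha(p)\big|_{\alpha=\phi(\beta)}+\big(\tfrac13+\tfrac23c^2\big)p^\perp-\tfrac43c\,X^\perp .
\end{equation}
This entropy vanishes at $z_\pm(\beta)$. Its normalization $\Phi_{\hat g_\beta}(p)$ tends to $0$ as $\beta\to\ell(p)$, also when $\ell(p)\in\{0,\pi\}$. From $\partial_\beta\frac{P-c}{s}=(1-Pc+sQ\phi')/s^2$ we obtain
\begin{equation}\label{E_N}
N_\beta:=\partial_\beta\hat g_\beta=\frac2{3s^3}\big[(1+\phi')\,k_-+(1-\phi')\,k_+\big].
\end{equation}
Finally, with $e_1,e_2$ the standard basis, set
\[
\kappa:=\sin\gamma,\qquad g_*(p):=p_2-\kappa,\qquad e(p):=e_1+\kappa p^\perp .
\]
Then $e(p)^\perp=e_2-\kappa p$ and $\pm g_*(z_\pm(\beta))>0$. Moreover, for every $g$,
\begin{equation}\label{E_Wronskian}
\Phi_g(p)\cdot e(p)^\perp=g\,g_*'-g'g_* .
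\end{equation}

\begin{lemma}\label{L_monotone}
For $0<\beta<\pi$ and $p\in\Sp\setminus\{z_\pm(\beta)\}$, with the same choice of sign throughout,
\[
\Phi_{k_\pm}(p)\cdot e(p)^\perp>0\qquad\text{and}\qquad\Phi_{k_\pm}(p)\cdot X^\perp>0 .
\]
At $p=z_\pm(\beta)$ both quantities vanish.
\end{lemma}

\begin{proof}
The function $k_\pm$ has a triple zero at $z_\pm$, which gives the last claim. The second inequality is the first one with $(z_0,z_\pi)$ replaced by $(X,-X)$; for this pair $q=1$ and \eqref{H} holds. By reflection it is therefore enough to prove the first inequality for $k_-$. At $p=z_0$ and $p=z_\pi$, the right-hand side of \eqref{E_Wronskian} is $k_-g_*'>0$. Elsewhere we must show that $k_-/g_*$ has negative derivative, except at $z_-$.

Use the increasing coordinate
\[
w=\frac{\sin\frac{\theta-\gamma}2}{\sin\frac{\pi-\gamma-\theta}2}\in\R,\qquad-\pi-\gamma<\theta<\pi-\gamma .
\]
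It sends $z_0$ to $0$, $z_+$ to some $A>0$ and $z_-$ to some $-B<0$, with $A/B=q$. We have
\[
k_-=4\sin\tfrac{\phi+\beta-\theta}2\,\sin^3\tfrac{\theta-\phi+\beta}2,\qquad g_*=2w\sin^2\tfrac{\pi-\gamma-\theta}2,\qquad\sin^2\tfrac{\pi-\gamma-\theta}2=\frac{\cos^2\gamma}{D(w)},
\]
where $D(w)=w^2+2\kappa w+1$. Hence $k_-/g_*$ is a positive multiple of
\[
f(w)=\frac{(A-w)(w+B)^3}{w\,D(w)},\qquad\text{and}\qquad\frac{wf'}f=2+\frac A{w-A}-\frac{3B}{w+B}-\frac{w^2-1}{D(w)} .
\]
Put $\lambda=1/\cos\gamma$. Then $|w^2-1|\le\lambda D(w)$, and \eqref{H} reads
\[
2\sqrt{3AB}-|A-B|>\lambda(A+B).
\]
If $-B<w<A$ and $w\neq0$, then $f/w>0$, and by the Cauchy--Schwarz inequality
\[
\frac A{A-w}+\frac{3B}{w+B}\ge\frac{(\sqrt A+\sqrt{3B})^2}{A+B}>2+\lambda .
\]
If $w>A$ or $w<-B$, then $f/w<0$. The inequality $\frac{a^2}{x}-\frac{b^2}{y}\le\frac{(a-b)^2}{x-y}$, valid for $x>y>0$, gives
\[
\frac{3B}{w+B}-\frac A{w-A}\le\frac{(\sqrt{3B}-\sqrt A)^2}{A+B}<2-\lambda .
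\]
In both cases $f'<0$. Clearly also $f'(A)<0$.
\end{proof}

By \eqref{E_N}, for each $p\in\Sp$ the function $\beta\mapsto\Phi_{\hat g_\beta}(p)\cdot e(p)^\perp$ is strictly increasing. Consequently
\begin{equation}\label{E_sign}
\Phi_{g_\beta}(p)\cdot e(p)^\perp\quad\text{has the sign of}\quad\beta-\ell(p).
\end{equation}

\subsection{An inequality for jumps}

\begin{lemma}\label{L_jump}
Let $p^l,p^r\in\Sp$ and $\ell(p^l)\le\beta_1<\beta_2\le\ell(p^r)$. Let $n$ be a unit vector parallel to $p^l-p^r$ with $n\cdot e(p^l)>0$. Put $G(\beta):=(\Sigma_{\phi(\beta)}(p^r)-\Sigma_{\phi(\beta)}(p^l))\cdot n$. Then
\begin{equation}\label{E_jump}
G(\beta_2)+\int_{\beta_1}^{\beta_2}\phi'(\beta)\,\Xi_\beta(p^l)\cdot n\,d\beta<E:=\frac1{12}|p^l-p^r|^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=|p^l-p^r|$ and $I=(\ell(p^l),\ell(p^r))$. For $\beta\in I$ we have $p^l\cdot X>c>p^r\cdot X$. Note that $p^\perp\cdot n$, and hence $e(p)\cdot n$, is constant on the segment $[p^l,p^r]$.

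\emph{Case 1: $p^r=p^l-Ln$.} Then $n_X:=n\cdot X>0$ on $I$. Let $p(\lambda)=p^l-\lambda n$ and $W(\lambda)=1-|p(\lambda)|^2=\lambda(L-\lambda)$, so that $E=\int_0^L\frac12W\,d\lambda$. Define $\lambda(\beta)\in(0,L)$ by $p(\lambda(\beta))\cdot X=c$, and evaluate $Q$ and $W$ at this point. Then $|Q|<s$ and
\[
n_X\lambda'=s+Q\phi'>0,\qquad\text{so}\qquad2Q\phi'\le n_X\lambda' .
\]
By \eqref{E_dalpha} and \eqref{E_Xi}, $\Xi_\beta(p(\lambda(\beta)))=\frac23QW\,X$. Set
\[
D(\beta)=\big(\Sigma_{\phi(\beta)}(p(\lambda(\beta)))-\Sigma_{\phi(\beta)}(p^l)\big)\cdot n .
\]
Differentiating and using \eqref{E_DSigma}, we get
\[
D'+\phi'\,\Xi_\beta(p^l)\cdot n=\tfrac12W(1-2n_X^2)\lambda'+\tfrac23QW\phi'n_X\le\tfrac12W\big(1-\tfrac43n_X^2\big)\lambda'<\tfrac12W\lambda' .
\]
Let $\lambda_1=\lambda(\beta_1+)$ and $\lambda_2=\lambda(\beta_2-)$. The left-hand side of \eqref{E_jump} is then strictly less than
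\[
D(\beta_1+)+\int_{\lambda_1}^{\lambda_2}\tfrac12W\,d\lambda+\big(G(\beta_2)-D(\beta_2-)\big).
\]
By \eqref{E_DSigma} the first term is at most $\int_0^{\lambda_1}\frac12W$ and the last is at most $\int_{\lambda_2}^L\frac12W$.

\emph{Case 2: $p^r=p^l+Ln$.} Now $n\cdot X<0<n\cdot e(p)$ for $\beta\in I$ and $p\in[p^l,p^r]$. We claim that $X^\perp\cdot e(p)\ne0$. Otherwise $e(p)$ would be a negative multiple of $X$. Since $e(p)=e_1+\kappa(PX^\perp-QX)$, moving $p$ in the direction $X^\perp$ or $-X^\perp$ would give a point of $\Sp$ with the same property. This contradicts Lemma \ref{L_monotone} applied to $k_++k_-$.

So $X^\perp\cdot e(p)$ has a constant sign $\epsilon$, and
\[
n=\frac{(n\cdot e(p))\,X^\perp+|n\cdot X|\,e(p)^\perp}{X^\perp\cdot e(p)} .
\]
Put $j^{l}_\beta=\Xi_\beta(p^{l})\cdot n$ and $j^{r}_\beta=\Xi_\beta(p^{r})\cdot n$. By Lemma \ref{L_monotone} and \eqref{E_N}, both $\epsilon j^l_\beta/s^2$ and $\epsilon j^r_\beta/s^2$ are strictly increasing on $I$. The first vanishes at the left endpoint and the second at the right endpoint. Therefore
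\[
\omega_\beta:=\frac{j^l_\beta}{j^l_\beta-j^r_\beta}\in(0,1)
\]
is strictly increasing on $I$. Since $G'=\phi'(j^r-j^l)$, the left-hand side of \eqref{E_jump} equals $G(\beta_2)-\int_{\beta_1}^{\beta_2}\omega_\beta G'\,d\beta$. This is the average of $G$ with respect to a probability measure on $[\beta_1,\beta_2]$ that charges $(\beta_1,\beta_2)$.

The function $\alpha\mapsto(\Sigma_\alpha(p^r)-\Sigma_\alpha(p^l))\cdot n$ has maximum $E$. For $\beta\in I$ its derivative at $\alpha=\phi(\beta)$ is $j^r_\beta-j^l_\beta\neq0$. Hence $G<E$ on $I$, and \eqref{E_jump} follows.
\end{proof}

\section{Minimality of the distance function}\label{S_min}

Fix $u\in\Lambda^0(\Omega)$. In this section $g$ is always a trigonometric polynomial of degree at most two. Then $\mu_g$ is a linear combination of $\sigma_0$ and $\sigma_{\pi/4}$, so $\mu_g=\lambda_g\nu$ with $\lambda_g$ bounded and linear in $g$. By \eqref{E_Xi},
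\begin{equation}\label{E_lambda}
\lambda_{g_\beta}=-2\sin2(\phi(\beta)-\psi),\qquad\frac d{d\beta}\cos2(\phi(\beta)-\psi)=\phi'(\beta)\,\lambda_{g_\beta}.
\end{equation}

\subsection{Slices and potentials}
The map
\[
T(x)=(\xi,t):=\big(x_1,\;x_2-\kappa u(x)\big)
\]
is a bi-Lipschitz homeomorphism of $\R^2$. We use it to transport $\nabla u$, $\nu$, $\psi$ and $J$ to the $(\xi,t)$-plane. The lines $\{t=\text{const}\}$ are called \emph{slices}; in the $x$-plane they have tangent $e(\nabla u)$. Define
\[
a_g(p):=\frac{\Phi_g(p)\cdot e(p)^\perp}{1-\kappa p_2},\qquad b_g(p):=\frac{\Phi_g(p)\cdot e_1}{1-\kappa p_2},
\]
and write $a_g(\xi,t)$, $b_g(\xi,t)$ for their values at $p=\nabla u$. Then $a_g\,d\xi-b_g\,dt=\Phi_g\cdot dx^\perp$. Testing $\dv\Phi_g(\nabla u)$ with functions $\varphi\circ T$ gives
\begin{equation}\label{E_balance}
\partial_ta_g+\partial_\xi b_g=\lambda_g\nu .
\end{equation}
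Outside $\Omega$ the map $T$ does not depend on $u$. Fix $M$ with $T(\overline\Omega)\subset(-M,M)^2$. As $d(x)=-|x|+O(1)$, we have $\nabla d\to z_0$ for $\xi\to-\infty$ and $\nabla d\to z_\pi$ for $\xi\to+\infty$, uniformly in $|t|\le M$.

The measure $\nu$ may charge single slices, so we reparametrize $t$. Let $\varpi$ be the projection of $\nu$ on the $t$-axis. Let $t:[0,\tau_1]\to[-M,M]$ be the nondecreasing $1$-Lipschitz map that sends Lebesgue measure to $dt+\varpi$. Disintegrating $\nu$ with respect to $dt+\varpi$, we write
\[
\nu=\int_0^{\tau_1}\nu_\tau\otimes\delta_{t(\tau)}\,d\tau,
\]
where $\nu_\tau$ is a measure on $\R$ of mass at most $1$ that depends only on $t(\tau)$. Set $\A:=\{\dot t>0\}$ and $\Sg:=\{\dot t=0\}$. A null set of values of $t$ corresponds to a null subset of $\A$.

Define the potential
\[
\zeta_g(\xi,\tau):=\int_{-M}^\xi a_g(\xi',-M)\,d\xi'+\int_0^\tau\!\!\int_{(-\infty,\xi)}\lambda_g\,d\nu_{\tau'}\,d\tau'-\int_{-M}^{t(\tau)}b_g(\xi,t')\,dt' .
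\]
By \eqref{E_balance}, $\partial_\xi\zeta_g(\cdot,\tau)$ is a convex combination of the two one-sided weak traces of $a_g$ on the slice $t(\tau)$. Hence $\zeta_g$ has a Lipschitz representative, and for every $\tau$
\begin{equation}\label{E_range}
\min_{\Sp}a_g\le\partial_\xi\zeta_g(\cdot,\tau)\le\max_{\Sp}a_g .
\end{equation}
Moreover $\partial_\xi\zeta_g=a_g$ a.e.\ on $\R\times\A$ and for $|\xi|>M$, while
\begin{equation}\label{E_dtau}
\partial_\tau\zeta_g=\int_{(-\infty,\xi)}\lambda_g\,d\nu_\tau-\dot t\,b_g\qquad\text{a.e.}
\end{equation}

\subsection{Selection of the curves}
For $0<\beta<\pi$ put
\[
Z_\beta(\tau):=\max_{\xi\in\R}\zeta_{g_\beta}(\xi,\tau).
\]
The maximum exists by \eqref{E_sign} and the behaviour of $\nabla d$ at infinity. Let $\xi_\beta(\tau)$ be the smallest maximizer. The functions $Z_\beta$ are Lipschitz, uniformly in $\beta$.

If $\beta<\beta'$, then $\zeta_{\hat g_{\beta'}}-\zeta_{\hat g_\beta}$ is strictly increasing in $\xi$, by Lemma \ref{L_monotone} and \eqref{E_range}. So \emph{every maximizer for $\beta$ is at most every maximizer for $\beta'$}. In particular, for fixed $\tau$ the maximizer is unique for all but countably many $\beta$. To each point $(\xi,\tau)$ we attach the labels
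\[
\beta_1:=\sup\{\beta:\xi_\beta(\tau)<\xi\}\ \le\ \beta_2:=\inf\{\beta:\xi_\beta(\tau)>\xi\},
\]
with $\sup\emptyset=0$ and $\inf\emptyset=\pi$. Thus $\xi_\beta(\tau)=\xi$ for $\beta_1<\beta<\beta_2$.

\begin{lemma}\label{L_total}
The function
\[
\mathcal I(\tau):=\int\cos2(\phi(\pi)-\psi)\,d\nu_\tau-\int_0^\pi\phi'(\beta)\,\dot Z_\beta(\tau)\,d\beta
\]
satisfies $\int_0^{\tau_1}\mathcal I\,d\tau=\bar\nu(\R^2)$.
\end{lemma}

\begin{proof}
Since $\pm g_*(z_\pm)>0$, the function $x_2-\kappa d$ is strictly monotone along $\bar\Gamma_\beta$. So $\bar\Gamma_\beta$ meets each of the slices $t=\pm M$ once. By \eqref{E_sign}, these two points are the unique maximizers for $\tau=0$ and $\tau=\tau_1$.

Hence $Z_\beta(\tau_1)-Z_\beta(0)$ is the integral of $a_{g_\beta}d\xi-b_{g_\beta}dt$ along a curve that joins the two points and passes to the left of $T(\overline\Omega)$. On this curve $u=d$. The field $\Xi_\beta(\nabla d)$ tends to $0$ at every point of $\bar\Gamma_\beta$. The divergence theorem for $d$ on $\{\bar\ell<\beta\}$ and \eqref{E_bar} therefore give
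\[
Z_\beta(\tau_1)-Z_\beta(0)=-2\int_{\{\bar\ell<\beta\}}\sin2\big(\phi(\beta)-\phi(\bar\ell)\big)\,d\bar\nu .
\]
Also $\sigma_\alpha(\R^2)=\bar\sigma_\alpha(\R^2)$ for all $\alpha$, because $u-d$ has compact support. By Fubini's theorem,
\[
\int_0^{\tau_1}\mathcal I\,d\tau=\int\Big[\cos2\big(\phi(\pi)-\phi(\bar\ell)\big)-\int_{\bar\ell}^\pi\frac d{d\beta}\cos2\big(\phi(\beta)-\phi(\bar\ell)\big)\,d\beta\Big]d\bar\nu=\bar\nu(\R^2).\qedhere
\]
\end{proof}

\subsection{The derivative of $Z_\beta$}
We treat $\Sg$ by regularization and $\A$ by blow-up.

\begin{lemma}\label{L_singular}
There is a Borel function $\omega_\beta(\xi,\tau)\in[0,1]$ on $(0,\pi)\times\R\times\Sg$, nondecreasing and right-continuous in $\beta$, with the following property. For a.e.\ $(\beta,\tau)$, it equals $1$ for $\nu_\tau$-a.e.\ $\xi<\xi_\beta(\tau)$ and $0$ for $\nu_\tau$-a.e.\ $\xi>\xi_\beta(\tau)$, and
\begin{equation}\label{E_Zomega}
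\dot Z_\beta(\tau)=\int\omega_\beta\,\lambda_{g_\beta}\,d\nu_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Convolve $\zeta_{g_\beta}$ in $\xi$ with a standard mollifier $\rho_\delta$. Let $Z^\delta_\beta$ and $\xi^\delta_\beta$ be the maximum and the smallest maximizer of the result. As before, $\xi_\beta^\delta$ is nondecreasing in $\beta$. By \eqref{E_dtau}, for a.e.\ $\tau\in\Sg$,
\[
\dot Z^\delta_\beta(\tau)=\int\omega^\delta_\beta\,\lambda_{g_\beta}\,d\nu_\tau,\qquad\omega^\delta_\beta(\xi,\tau):=\int_{-\infty}^{\xi^\delta_\beta(\tau)-\xi}\rho_\delta .
\]
Let $\omega$ be a weak-$*$ limit point of $\omega^\delta$ in $L^\infty(d\beta\,d\nu_\tau\,d\tau)$. It has a version that is nondecreasing and right-continuous in $\beta$. Since $Z^\delta_\beta\to Z_\beta$ uniformly with bounded Lipschitz constants, \eqref{E_Zomega} follows. Finally, $\xi^\delta_\beta(\tau)\to\xi_\beta(\tau)$ whenever the maximizer is unique, which gives the values $1$ and $0$.
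\end{proof}

By Theorem \ref{T_structure} and the area formula for the function $t$ on $J$, almost every $\tau\in\A$ has the following properties. The slice $t(\tau)$ meets $J$ in a countable set. Each of its points is of one of two types.
\begin{itemize}
\item[(V)] It lies outside $J$ and is a point of vanishing mean oscillation. Every sequence of blow-ups of $\nabla u$ then has a subsequence converging to a constant $p\in\Sp$. For such a subsequence we set $p^l=p^r=p$ and $v=0$.
\item[(J)] It lies in $J$, and the normal $n$ (in the $x$-plane) can be oriented so that $n\cdot e(p^\pm)>0$. In the $(\xi,t)$-plane the blow-up of $\nabla u$ equals $p^l$ to the left of a line $\xi=vt$ and $p^r$ to its right. With $E=\frac1{12}|p^l-p^r|^3$, we have
\begin{equation}\label{E_atom}
\nu_\tau(\{\xi\})=\frac{\dot t\,E}{n\cdot e(p^l)},\qquad b_g(p^l)-v\,a_g(p^l)=\frac{\Phi_g(p^l)\cdot n}{n\cdot e(p^l)} .
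\end{equation}
\end{itemize}
We call $\tau\in\A$ \emph{regular} if, in addition, it is a Lebesgue point of $\dot t$ and of the maps $\tau\mapsto\nu_\tau$ and $\tau\mapsto\lambda_g\nu_\tau$ in the weak topology of measures. Almost every $\tau\in\A$ is regular.

\begin{lemma}\label{L_blowup}
Let $\tau_0$ be regular and $\xi_0\in\R$. Along a sequence $r\to0$ as in {\rm(V)} or {\rm(J)}, let $\zeta^\infty$ be a locally uniform limit of
\[
r^{-1}\big[\zeta_g(\xi_0+r\xi,\tau_0+r\tau)-\zeta_g(\xi_0,\tau_0)\big].
\]
Then $\partial_\xi\zeta^\infty$ equals $a_g(p^l)$ to the left of the line $\xi=v\,\dot t(\tau_0)\,\tau$ and $a_g(p^r)$ to its right. If the point is of type {\rm(J)}, or if $\nu_{\tau_0}(\{\xi_0\})=0$, then to the left of the line
\[
\partial_\tau\zeta^\infty=\int_{(-\infty,\xi_0)}\lambda_g\,d\nu_{\tau_0}-\dot t(\tau_0)\,b_g(p^l).
\]
In the second case this formula holds on both sides.
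\end{lemma}

\begin{proof}
Since $\dot t(\tau_0)>0$, the rescalings of $\partial_\xi\zeta_g$ and $\dot t\,b_g$ converge in $L^1_{\rm loc}$. It remains to pass to the limit in the integral in \eqref{E_dtau}. Fix a bounded interval $I$ and $\eta>0$. The $\nu_\tau d\tau$-measure of $[\xi_0-\eta,\xi_0+\eta]\times(\tau_0+rI)$ is at most
\[
r|I|\,\nu_{\tau_0}([\xi_0-\eta,\xi_0+\eta])+o(r).
\]
If $\xi_0$ is not an atom, this mass is negligible as $\eta\to0$.

In case (J), lower semicontinuity shows that the limit of the rescalings of $\nu$ is at least the measure $\nu$ of the blow-up. By \eqref{E_atom}, the latter gives mass $|I|\,\nu_{\tau_0}(\{\xi_0\})$ to the part of the line over $I$. So the mass away from the line is again negligible as $\eta\to0$.

The mass outside $[\xi_0-\eta,\xi_0+\eta]$ passes to the limit by the Lebesgue point property.
\end{proof}

Apply the lemma with $g=g_\beta$ at $\xi_0=\xi_\beta(\tau_0)$. Since $\zeta^\infty(\cdot,0)\le0$, we get $a_{g_\beta}(p^l)\ge0\ge a_{g_\beta}(p^r)$. By \eqref{E_sign},
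\begin{equation}\label{E_labels}
\ell(p^l)\le\beta\le\ell(p^r).
\end{equation}
At a point of type (V) this forces $p\in\{z_\pm(\beta)\}$. Such a point therefore has $\beta_1=\beta_2$, and $\Xi_\beta(p)=0$ there. As atoms are countable, for a.e.\ $\beta$ the point $\xi_\beta(\tau_0)$ is not an atom of type (V).

For these $\beta$, compare $Z_\beta$ with the values of $\zeta_{g_\beta}$ along the line of Lemma \ref{L_blowup}, for both $\tau>\tau_0$ and $\tau<\tau_0$. If $Z_\beta$ is differentiable at $\tau_0$, its derivative must equal the derivative of $\zeta^\infty$ along that line. Using \eqref{E_atom}, we conclude that for a.e.\ $(\beta,\tau)\in(0,\pi)\times\A$
\begin{equation}\label{E_Zreg}
\dot Z_\beta(\tau)=\int_{(-\infty,\xi_\beta(\tau))}\lambda_{g_\beta}\,d\nu_\tau-
\begin{cases}
0&\text{in case (V)},\\[1mm]
\dfrac{\Xi_\beta(p^l)\cdot n}{E}\;\nu_\tau(\{\xi_\beta(\tau)\})&\text{in case (J)}.
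\end{cases}
\end{equation}
For $\tau\in\A$ we set $\omega_\beta:=1$ if $\beta\ge\beta_2$ and $\omega_\beta:=0$ otherwise. For every point $(\xi,\tau)$, let $d\omega$ be the probability measure on $[0,\pi]$ whose distribution function on $(0,\pi)$ is $\beta\mapsto\omega_\beta$.

\begin{proposition}\label{P_min}
We have $\nu(\R^2)\ge\bar\nu(\R^2)$. If equality holds, then:
\begin{enumerate}
\item for $\nu_\tau d\tau$-a.e.\ $(\xi,\tau)$, the measure $d\omega$ is concentrated on $\{\beta:\phi(\beta)=\psi\bmod\pi\}$;
\item for a.e.\ $(\beta,\tau)\in(0,\pi)\times\A$, the point $\xi_\beta(\tau)$ is of type {\rm(V)} and is not an atom of $\nu_\tau$;
\item formula \eqref{E_Zomega} holds for a.e.\ $(\beta,\tau)\in(0,\pi)\times(0,\tau_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Insert \eqref{E_Zomega} and \eqref{E_Zreg} in the definition of $\mathcal I$ and use \eqref{E_lambda}. We get $\mathcal I(\tau)=\int\Theta\,d\nu_\tau$, where
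\[
\Theta=\int_{[0,\pi]}\cos2(\phi(\beta)-\psi)\,d\omega(\beta)\le1,
\]
except at points of type (J) with $\beta_1<\beta_2$. At those points
\[
\Theta=\cos2(\phi(\beta_2)-\psi)+\frac1E\int_{\beta_1}^{\beta_2}\phi'\,\Xi_\beta(p^l)\cdot n\,d\beta<1,
\]
by \eqref{E_labels} and Lemma \ref{L_jump}. Lemma \ref{L_total} now gives $\bar\nu(\R^2)\le\nu(\R^2)$.

In case of equality $\Theta=1$ a.e. Points of type (J) are atoms of $\nu_\tau$, so for a.e.\ $\tau\in\A$ they all have $\beta_1=\beta_2$. Statements (1)--(3) follow.
\end{proof}

\section{Uniqueness of the minimizer}\label{S_unique}

\begin{proof}[Proof of Theorem \ref{T_unique}]
By Proposition \ref{P_min}, $d$ is a minimizer. Let $u$ be any minimizer. Call $\beta\in(0,\pi)$ \emph{good} if the following hold:
\begin{itemize}
\item $\phi'(\beta)$ exists and $|\phi'(\beta)|<1$;
\item $d\omega(\{\beta\})=0$ at $\nu_\tau d\tau$-a.e.\ point;
\item $\omega_\beta=1$ to the left of $\xi_\beta$ and $\omega_\beta=0$ to its right, $\nu_\tau d\tau$-a.e.;
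\item Proposition \ref{P_min}(2) holds for a.e.\ $\tau\in\A$.
\end{itemize}
Almost every $\beta$ is good. We show that for good $\beta$ the selected curve is $\bar\Gamma_\beta$ and that $u=d$ on it.

\emph{Step 1. For good $\beta$ the maximizer $\xi_\beta(\tau)$ is unique for every $\tau$ and is Lipschitz in $\tau$.}

By Proposition \ref{P_min}(1),
\[
\omega_\beta\lambda_{g_\beta}=-2\int_{[0,\beta]}\sin2\big(\phi(\beta)-\phi(\beta')\big)\,d\omega(\beta').
\]
The right-hand side is Lipschitz in $\beta$, with a universal constant, because the integrand vanishes at $\beta'=\beta$. At a good $\beta$ its derivative is a.e.\ equal to
\[
-4\phi'(\beta)\cos2(\phi(\beta)-\psi)\,\omega_\beta=\omega_\beta\lambda_{\partial_\beta g_\beta}.
\]
By Proposition \ref{P_min}(3) and continuity in $\beta$, for all $\beta$ and $\tau$ we have
\begin{equation}\label{E_integrated}
Z_\beta(\tau)=Z_\beta(0)+\int_0^\tau\!\!\int\omega_\beta\lambda_{g_\beta}\,d\nu_{\tau'}\,d\tau' .
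\end{equation}
The term $Z_\beta(0)$ is differentiable at a good $\beta$, since its maximizer is unique. So $Z_\beta(\tau)$ is differentiable there for every $\tau$, and its derivative equals $\zeta_{\partial_\beta g_\beta}(\xi,\tau)$ at \emph{every} maximizer $\xi$. Combining \eqref{E_integrated} with its derivative, we obtain for $N=N_\beta$ and every maximizer $\xi$
\begin{equation}\label{E_Nflux}
\zeta_N(\xi,\tau)=\zeta_N(\xi_\beta(0),0)+\int_0^\tau\!\!\int\omega_\beta\lambda_N\,d\nu_{\tau'}\,d\tau' .
\end{equation}
By \eqref{E_N} and Lemma \ref{L_monotone}, $\min_{\Sp}a_N>0$. The claim follows from \eqref{E_range}, since $\zeta_N$ and the right-hand side of \eqref{E_Nflux} are Lipschitz.

\emph{Step 2. For good $\beta$ there is a function $p_\beta(\tau)\in\{z_\pm(\beta)\}$ such that, for every $g$ and a.e.\ $\tau$,}
\begin{equation}\label{E_char}
\frac d{d\tau}\zeta_g(\xi_\beta(\tau),\tau)=\int_{(-\infty,\xi_\beta)}\lambda_g\,d\nu_\tau+\dot t\,\frac{g(p_\beta)}{g_*(p_\beta)},\qquad(\lambda_g\nu_\tau)(\{\xi_\beta\})=0 .
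\end{equation}
\emph{Moreover, for a.e.\ $\tau\in\A$ the function $\zeta_g(\cdot,\tau)$ is differentiable at $\xi_\beta(\tau)$ with derivative $a_g(p_\beta(\tau))$.}

For a.e.\ $\eta$ the chain rule and \eqref{E_dtau} apply along the shifted curve $\xi_\beta+\eta$. Let $\eta\to0$ from each side and take weak-$*$ limits. This gives
\begin{equation}\label{E_twosided}
\begin{split}
\frac d{d\tau}\zeta_g(\xi_\beta(\tau),\tau)&=\int_{(-\infty,\xi_\beta)}\lambda_g\,d\nu_\tau+a^-\dot\xi_\beta-b^-\dot t\\
&=\int_{(-\infty,\xi_\beta]}\lambda_g\,d\nu_\tau+a^+\dot\xi_\beta-b^+\dot t,
\end{split}
\end{equation}
with bounded functions $a^\pm,b^\pm$ and $a^\pm\ge\min_{\Sp}a_g$.

Take $g=N$. By \eqref{E_Nflux}, the left-hand side is a convex combination of the two integrals. Hence $|\dot\xi_\beta|\le C\dot t$. In particular $\dot\xi_\beta=0$ a.e.\ on $\Sg$, and there \eqref{E_twosided} gives \eqref{E_char} with any choice of $p_\beta$.

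For a.e.\ $\tau\in\A$ the point $\xi_\beta(\tau)$ is of type (V) and is not an atom. Let $p$ be any blow-up limit there; by \eqref{E_labels}, $p\in\{z_\pm(\beta)\}$. Lemma \ref{L_blowup} gives
\[
\frac d{d\tau}\zeta_g(\xi_\beta(\tau),\tau)=\int_{(-\infty,\xi_\beta)}\lambda_g\,d\nu_\tau+a_g(p)\dot\xi_\beta-b_g(p)\dot t .
\]
For $g=N$, \eqref{E_Nflux} yields $a_N(p)\dot\xi_\beta=b_N(p)\dot t$. Since $N(p)=0$, the vector $\Phi_N(p)$ is a nonzero multiple of $p$. Thus $\dot\xi_\beta=\dot t\,p_1/g_*(p)$, and a short computation gives
\[
a_g(p)\dot\xi_\beta-b_g(p)\dot t=\dot t\,\frac{g(p)}{g_*(p)} .
\]
The case $g=1$ determines the sign of $g_*(p)$, and therefore $p$ itself. So all blow-up limits coincide, and we call their value $p_\beta(\tau)$. The differentiability in $\xi$ follows from Lemma \ref{L_blowup}.

\emph{Step 3. For good $\beta$ there is $\tau_*$ such that, a.e.\ in $\A$, $p_\beta=z_+(\beta)$ for $\tau<\tau_*$ and $p_\beta=z_-(\beta)$ for $\tau>\tau_*$.}

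Let $g=-\frac13Q(P-c)$, in the frame of $\beta$. Then $\Phi_g-\Sigma_{\phi(\beta)}$ is constant, so $\lambda_g=\cos2(\phi(\beta)-\psi)$. For a good $\beta'>\beta$ close to $\beta$, consider
\[
H(\tau):=\zeta_g(\xi_{\beta'}(\tau),\tau)-\zeta_g(\xi_\beta(\tau),\tau).
\]
Since $g(z_\pm(\beta))=0$, \eqref{E_char} gives
\[
\dot H=\int_{(\xi_\beta,\xi_{\beta'})}\cos2(\phi(\beta)-\psi)\,d\nu_\tau+\dot t\,\frac{g(p_{\beta'})}{g_*(p_{\beta'})} .
\]
Between the two curves $d\omega$ is supported in $[\beta,\beta']$. By Proposition \ref{P_min}(1), the integrand is nonnegative once $\beta'-\beta\le\pi/4$. At $z_\pm(\beta')$ we have $P-c<0$, $\pm Q>0$ and $\pm g_*>0$, so $g/g_*>0$. Therefore $H(\tau'')>H(\tau')$ whenever $t(\tau'')>t(\tau')$.

Suppose that $\tau'<\tau''$ are points of $\A$ where the differentiability in Step 2 holds, with $p_\beta(\tau')=z_-(\beta)$ and $p_\beta(\tau'')=z_+(\beta)$. We have $g'(z_\pm(\beta))=s^2/3$, so \eqref{E_Wronskian} gives
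\[
a_g(z_-(\beta))>0>a_g(z_+(\beta)).
\]
By uniqueness of the maximizer, $\xi_{\beta'}\downarrow\xi_\beta$ at $\tau'$ and at $\tau''$ as $\beta'\downarrow\beta$. Hence $H(\tau')\ge0\ge H(\tau'')$ for $\beta'$ close to $\beta$. Since $t(\tau'')>t(\tau')$, this is a contradiction.

\emph{Step 4. Conclusion.} For $g=1$, $p_1$, $p_2$ we have $\lambda_g=0$, and $\zeta_g$ equals $u$, $x_1$, $x_2$ respectively, up to a constant. Let $x(\tau)=T^{-1}(\xi_\beta(\tau),t(\tau))$. By \eqref{E_char},
\[
\frac d{d\tau}\big(x(\tau),u(x(\tau))\big)=\frac{\dot t}{g_*(p_\beta)}\,(p_\beta,1).
\]
By Step 3, this curve in $\R^3$ consists of a segment parallel to $(z_+(\beta),1)$ followed by a segment parallel to $(z_-(\beta),1)$. Its endpoints lie over $\bar\Gamma_\beta\setminus\Omega$, where $u=d$. They therefore belong, respectively, to the two lines
\[
\big(y(\beta),d(y(\beta))\big)+\R\,(z_\pm(\beta),1).
\]
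These lines meet only at $(y(\beta),d(y(\beta)))$, so the two segments join there. Thus $u=d$ on $\bar\Gamma_\beta\cap\Omega$. The union of these sets over good $\beta$ is dense in $\Omega$, and so $u=d$.
\end{proof}

\section{Upper bound and examples}\label{S_last}

\subsection{The upper bound}
We use the self-dual solutions given by the Hopf--Cole transform, an idea found in \cite{EINP00}. Let $h(z)=\max_{x\in\overline\Omega}(-z\cdot x)$, so that $d(x)=\min_{z\in\Sp}(z\cdot x+h(z))$.

\begin{proof}[Proof of Proposition \ref{P_upper}]
Set
\[
v=v_\e:=-\e\log\int_{\Sp}e^{-(z\cdot x+h(z))/\e}\,d\Ha(z),\qquad W:=1-|\nabla v|^2 .
\]
Then $v$ is smooth and concave, $W=-\e\Delta v\in[0,1]$, and $|v-d|\le\delta:=C\e|\log\e|$ on bounded sets. In particular $\nabla^2v$ is bounded in $L^1_{\rm loc}$ and converges weakly to $\nabla^2d$. As $\det\nabla^2v\ge0$, the energy density of $v$ is at most $2W|\Delta v|$.

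Let $X=e^{i\phi(\bar\ell(x))}$ and $Y=X^\perp$; both fields are continuous. Then
\[
2W|\Delta v|=2W(v_{XX}-v_{YY})+4W(-v_{XX}).
\]
The first term equals $4\dv\Sigma_\alpha(\nabla v)$ evaluated at $\alpha=\phi(\bar\ell(x))$. By \eqref{E_bar} it converges weakly to $4\bar\nu$.

The second term is nonnegative. Any weak limit of it is at most $-4d_{XX}$, and this measure vanishes on the ridge because $X$ is tangent to the ridge. The limit also vanishes outside the ridge, since $W(x')\to0$ as $(x',\e)\to(x,0)$ at every point $x$ where $d$ is differentiable. Hence $2W|\Delta v|\rightharpoonup4\bar\nu$, and $\limsup F_\e(v,\Omega)\le F_0(d)$.

It remains to adjust the boundary values. Let $U$ be a thin neighbourhood of $\partial\Omega$ such that $d$ is $C^2$ near $\overline U$. Concavity of $v$ gives $|\nabla v-\nabla d|\le C\sqrt\delta$ on $U$. Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\Omega\setminus U$, and let $\tilde v=d+\chi(v-d)\in\Lambda(\Omega)$. On $U\cap\Omega$,
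\[
1-|\nabla\tilde v|^2=\chi W+O(\delta),\qquad|\nabla^2\tilde v|\le|\nabla^2v|+C .
\]
So the energy of $\tilde v$ there is at most $C\int_UW|\Delta v|+C(\e+\delta^2/\e)$, which tends to $0$.
\end{proof}

\subsection{Examples}
We first record a criterion for a ridge to be simple. Let $\phi\in C^1([0,\pi])$ with $|\phi'|<1$. Suppose that $y$ and $r>0$ are $C^1$ on $(0,\pi)$, that $y-rz_\pm$ is the point of $\partial\Omega$ with inner normal $z_\pm$, and that
\begin{equation}\label{E_ridge}
y'=v\,e^{i\phi},\qquad r'=v\cos\beta\qquad\text{for some function }v>0 .
\end{equation}
Then $\Omega$ has the simple ridge $y$.

Indeed, for $z\in\Sp$ the function $r-z\cdot y$ has derivative $v(\cos\beta-z\cdot e^{i\phi})$. It is therefore largest exactly at $\beta=\ell(z)$, where it equals $h(z)$. So the disc $B_{r(\beta)}(y(\beta))$ lies in $\Omega$ and touches $\partial\Omega$ exactly twice. Any other inscribed disc with two contact points would have to touch at the points with normals $z_0$ and $z_\pi$. Its contact points would then interlace with those of $B_{r(\beta)}(y(\beta))$, which is impossible for distinct circles.

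\begin{proof}[Proof of Corollary \ref{C_examples}]
(1) We have $|z_\pm-z_0|=2\sin\frac{\beta\pm(\phi(\beta)-\phi(0))}2$. The two arguments have sum less than $\pi$ and ratio in $[2/3,3/2]$. Hence the ratio of the sines also lies in $[2/3,3/2]$. The same holds at $z_\pi$, so $4/9\le q\le9/4$.

The fraction in \eqref{H} is invariant under $q\mapsto1/q$ and decreasing for $q\ge1$. It is therefore at least $(12\sqrt3-5)/13>1.2$. Since $|z_0-z_\pi|\ge2\cos(\pi/10)>1.9$, condition \eqref{H} holds.

(2) Let $b(\theta)$ be the boundary point with inner normal $e^{i\theta}$ and $R(\theta)$ the radius of curvature there, so that $b'=-iRe^{i\theta}$. The chord $b(\alpha+\beta)-b(\alpha-\beta)$ is orthogonal to $e^{i\alpha}$ exactly when
\[
K(\alpha,\beta):=\frac1{\sin^3\beta}\int_{-\beta}^\beta R(\alpha+\theta)\sin\theta\,d\theta=\int_{-\beta}^\beta R'(\alpha+\theta)\,\frac{\cos\theta-\cos\beta}{\sin^3\beta}\,d\theta
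\]
vanishes. As $\int_0^{2\pi}Re^{i\theta}d\theta=0$, we have $K(\alpha,\beta)=K(\alpha+\pi,\pi-\beta)$. This identity and the substitution $\theta=\beta\theta'$ show that $K\in C^1(\R\times[0,\pi])$, depending continuously on $R\in C^2$.

For an ellipse with horizontal major axis, $R$ is even and $\pi$-periodic, $R'>0$ on $(0,\pi/2)$, and $R''(0)>0$. Hence $K(0,\cdot)=0$ and $\partial_\alpha K(0,\cdot)>0$ on $[0,\pi]$. For a $C^4$-close domain, the implicit function theorem gives $\phi\in C^1([0,\pi])$ with
\[
K(\phi(\beta),\beta)=0,\qquad\partial_\alpha K(\phi(\beta),\beta)>0,\qquad|\phi'|\le1/5 .
\]
Define $r>0$ by $b(\phi+\beta)-b(\phi-\beta)=-r(z_+-z_-)$, and set $y=b(\phi\pm\beta)+rz_\pm$. Differentiating gives $y'\cdot z_\pm=r'$. So the two equations in \eqref{E_ridge} hold, with
\begin{equation}\label{E_speed}
v\sin\beta=\big(R(\phi\pm\beta)-r\big)(1\pm\phi').
\end{equation}
An integration by parts gives $R(\phi+\beta)+R(\phi-\beta)-2r=\sin^2\beta\,\partial_\alpha K>0$. Hence $v>0$, the ridge is simple, and part (1) applies.
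\end{proof}

\begin{remark}\label{R_examples}
The two level curves of $d$ at $y(\beta)$ have curvatures $1/(R(\phi\pm\beta)-r)$. By \eqref{E_speed} their ratio is $(1+\phi')/(1-\phi')$, which gives the interpretation of Corollary \ref{C_examples}(1) stated in the introduction.

Every $\phi\in C^1([0,\pi])$ with $|\phi'|<1$ occurs for some domain. Choose a continuous $v>0$ on $[0,\pi]$ and solve \eqref{E_ridge} with $r>0$. The curves $y-rz_\pm$ then bound a strictly convex $C^2$ domain, whose radius of curvature is given by \eqref{E_speed}. In particular, for any $\gamma$ we may take $z_\pm$ symmetric in the coordinate $w$ of Lemma \ref{L_monotone}, so that $q\equiv1$. Then \eqref{H} becomes $\cos\gamma>1/\sqrt3$, and the total turning $2|\gamma|$ of the ridge can be $109^\circ$.
\end{remark}

\end{document}
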